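# Gaussian tails up to the square-root scale: self-normalized Cramér theorems for Markov chains and the Euler–Maruyama scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a statistic for the mean of a geometrically ergodic Markov chain that is computed from the observed values alone. For bounded observables, its tail probability at level $x$ is asymptotic to the standard normal tail for $x=o(\sqrt n/\log^2 n)$. The studentized mean has this property, in general, only for $x=o(n^{1/6})$. With $p>2$ moments our range is $n^{1/2-1/p}$ up to logarithms, and we show that this exponent is optimal. The bounds are explicit in the mixing time, so they apply to the Euler–Maruyama scheme as its step size $\eta$ tends to zero. We also find the sharp range, $o(\eta^{-1/2})$, and the sharp Berry–Esseen rate, $\eta^{1/2}$, for the statistic of Lu, Tan and Xu.

## 1. The problem and previous results

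Write $\bar\Phi=1-\Phi$ for the standard normal tail. Consider an ergodic diffusion $d\vartheta_t=g(\vartheta_t)dt+\Sigma\,d\mathcal B_t$ on $\mathbb R^d$, with generator $\mathcal A$ and invariant law $\pi$. Its Euler–Maruyama scheme is
$$\theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\Sigma\xi_{k+1},$$
where the $\xi_k$ are independent standard normal vectors. Given a test function $h$, let $\mathcal A\varphi=h-\pi h$ and $\Gamma=|\Sigma^{T}\nabla\varphi|^2$, and set
$$W=\frac{\eta\sum_{k=0}^{n-1}(h(\theta_k)-\pi h)}{\big(\eta\sum_{k=0}^{n-1}\Gamma(\theta_k)\big)^{1/2}}.\tag{1}$$

For $n=\eta^{-2}$, Lu, Tan and Xu [1] showed that $\mathbb P(W\ge x)/\bar\Phi(x)\to1$ for $c\eta^{1/6}\le x=o(\eta^{-1/6})$. Fan, Hu and Xu [2] enlarged the range to $o(\eta^{-1/4})$ and obtained the Berry–Esseen rate $(\eta|\log\eta|)^{1/2}$. There are analogues for other algorithms [3].

Two questions remain. The first is the true range for $W$. The second is more basic. The normalizers in [1, 2] contain $\varphi$, which is harder to compute than $\pi h$. Confidence intervals require a statistic computed from the values $h(\theta_k)$. How far into the tail can such a statistic be Gaussian?

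The best previous answers that I know of are the following.

* **Independent data.** Student's statistic has range $o(n^{1/2-1/p})$ under $p\in(2,3]$ moments [4]. More moments do not help, because a factor $\exp(-x^3\mathbb EX^3/(3\sigma^3\sqrt n))$ appears at $x\asymp n^{1/6}$ [5].
* **Dependent data.** Cramér-type theorems for block-studentized means are proved in [6, 7, 8] and in the recent preprint [9], of which I have seen only excerpts. Optimal Berry–Esseen bounds are in [10]. These works concern studentized means, for which $o(n^{1/6})$ is the natural limit.
* **Corrections.** Correcting by the known skewness gives $o(n^{1/4})$ for sums of local statistics [11]. Bootstrap approximations for independent data reach $o(n^{1/3})$ [12].
* **Likelihood ratios.** In regular parametric families, the signed root of the likelihood ratio is known to be accurate far into the tail [13]. For empirical likelihood there are large deviation results on the logarithmic scale [14].

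## 2. Results

### The statistic

Let $Z$ be a real analytic function on $\mathbb R$ with $Z(0)=1$. If $Z'(0)\neq0$, let $I$ be the largest interval containing $0$ on which $Z'$ has no zero. The *signed root* of $Z$ is
$$R=\operatorname{sgn}(Z'(0))\sqrt{2\log\sup\nolimits_I Z}\ \in[-\infty,\infty].$$
In words, we climb from $0$ to the first critical point. If $Z'(0)=0$, set $R=0$.

Given data $X_1,\dots,X_n$ and an integer delay $m\ge1$, define polynomials by
$$Z_k(\lambda)=Z_{k-1}(\lambda)+\lambda X_k\,Z_{k-m}(\lambda),\qquad Z_k\equiv1\ \text{ for } k\le0.\tag{2}$$
**Our statistic $R_n$ is the signed root of $Z_n$.**

Explicitly, $Z_n=\sum_A\lambda^{|A|}\prod_{i\in A}X_i$, summed over the sets $A\subset\{1,\dots,n\}$ whose elements are at least $m$ apart. Two facts motivate the definition. First, if $\mathbb E[X_k\mid X_1,\dots,X_{k-m}]=0$ for all $k$, then $\mathbb EZ_n(\lambda)=1$, as for a likelihood ratio. Second, with $S_n=\sum_{k\le n} X_k$,
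$$\log Z_n(\lambda)=\lambda S_n-\tfrac12\lambda^2\hat v^2+O(\lambda^3),\qquad \hat v^2=\sum_{|i-j|<m}X_iX_j .$$
So $R_n$ is a modification of the usual studentized sum $S_n/\hat v$.

For $m=1$, $R_n^2$ is Owen's empirical likelihood statistic [15]. For $m>1$ it differs from blockwise empirical likelihood [16], and it appears to be new.

### Markov chains

Let $(Y_k)_{k\ge0}$ be a Markov chain with kernel $P$ and invariant law $\pi$. We assume geometric ergodicity in the following form.

**(G)** There are a function $V\ge1$ and constants $K\ge1$, $\tau>0$ such that $\pi V\le K$, $\mathbb EV(Y_0)\le K$, and
$$|P^k\psi-\pi\psi|\le Ke^{-k/\tau}V\qquad\text{for all }k\ge0\text{ and all }|\psi|\le V.$$

No reversibility, stationarity or non-lattice condition is imposed.

**Theorem 1.** *Assume (G). Let $X_k=f(Y_k)$ with $|f|\le B$, let $v^2=\operatorname{Var}S_n>0$, and let $m\ge\tau\log(e+n/\tau)$. Put*
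$$\delta=\frac{m^2B\,\big(n\,\pi(f^2)+mB^2\big)}{v^3}+\frac{n|\pi f|}{v}.$$
*There are $c,C>0$, depending only on $K$, such that*
$$\left|\frac{\mathbb P(\pm R_n\ge x)}{\bar\Phi(x)}-1\right|\le C(1+x)\delta\qquad\text{whenever }x>0\text{ and }(1+x)\delta\le c.\tag{3}$$

The error is linear in $x$, whereas it is cubic in the classical theorems.

Independent, identically distributed data satisfy (G) with $K=2$ and every $\tau>0$, so $m=1$ is allowed. Thus, for bounded centered i.i.d. data, the signed root of empirical likelihood has relative error $O((1+x)/\sqrt n)$ throughout $x\le c\sqrt n$. I know of no earlier proof even of this case.

Let $[y]_B$ denote $y$ clipped to $[-B,B]$.

**Corollary 2.** *Fix a chain satisfying (G) and $2<p\le\infty$. Let $h$ satisfy $\pi|h|^p<\infty$ (or be bounded, if $p=\infty$), with asymptotic variance $\sigma^2>0$. Take $B=n^{1/p}$ (or $B=\sup|h|$, if $p=\infty$) and $m$ as in Theorem 1. Let $R_n(\mu)$ be the statistic of the data $[h(Y_k)]_B-\mu$, and put $\delta_n=m^2n^{1/p-1/2}$.*

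*(a) The bound (3) holds for $R_n(\pi h)$ with $\delta_n$ in place of $\delta$, and with constants independent of $n$, $m$ and $x$.*

*(b) Suppose $x=x_n\ge1$ and $x\delta_n\to0$. Let $\hat\mu=n^{-1}\sum_{k\le n}[h(Y_k)]_B$, and fix $\beta\in(0,1)$. With probability tending to one, the confidence set $\{\mu:|R_n(\mu)|<x\}$ contains the interval $\hat\mu\pm(1-\beta)x\sigma/\sqrt n$ and is contained in the interval $\hat\mu\pm(1+\beta)x\sigma/\sqrt n$.*

So the confidence set has the usual width, and it misses $\pi h$ with probability $2\bar\Phi(x)(1+o(1))$. With $m$ of order $\log n$, the range is $x=o(n^{1/2-1/p}/\log^2n)$. Any choice with $m/\log n\to\infty$ is admissible without knowledge of $\tau$.

### Optimality

For $2<p<\infty$, let $\mathcal P_p$ be the set of laws with mean $0$, variance at least $1/2$ and $p$-th absolute moment at most $3$. For i.i.d. data clipped at $n^{1/p}$, Theorem 1 with $m=1$ gives the range $o(n^{1/2-1/p})$ uniformly over $\mathcal P_p$.

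A converse must exclude statistics that merely generate noise. Let $\zeta\in\{\pm1\}^n$ be a vector of independent fair signs. Call statistics $T_n$ *shift-sensitive* if there is $c>0$ such that, for large $n$, with probability at least $1-\exp(-n^{1-1/p})$,
$$T_n(\zeta+a\mathbf 1)\ge T_n(\zeta)+c\sqrt n\,a\qquad\text{for all }0\le a\le n^{-1/2}.$$
Student's statistic is shift-sensitive. So is $R_n$ when $m$ is at most a power of $\log n$ (see Section 6).

**Proposition 3.** *Let $T_n$ be shift-sensitive and let $\alpha>0$. Then, for i.i.d. data, $\mathbb P(T_n\ge x)/\bar\Phi(x)$ does not tend to $1$ uniformly over $\mathcal P_p$ and $0<x\le\alpha n^{1/2-1/p}$.*

### The Euler–Maruyama scheme

We use the assumptions of [1], except that $h$ may be unbounded and the chain need not be stationary.

**(A)** The matrix $\Sigma$ is invertible. The functions $g$ and $h$ have bounded first and second derivatives, and $h$ is not constant. For some $K_1>0$ and $K_2\ge0$,
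$$\langle g(y)-g(y'),y-y'\rangle\le-K_1|y-y'|^2+K_2.$$
Finally, $\mathbb Ee^{|\theta_0|}$ is bounded uniformly in $\eta$.

**Theorem 4.** *Assume (A), and let $T=n\eta\ge2$. All constants below are independent of $n,\eta,m,B$ and $x$.*

*(a) The statistic $W$ satisfies (3) with $\delta=T^{-1/2}+\eta T^{1/2}$.*

*(b) There is $C_0$ with the following property. Let $m\eta\ge C_0\log T$. Let $B\ge C_0\log T$, or $B=\sup|h|$ if $h$ is bounded. Then the statistic $R_n$ of the data $[h(\theta_k)]_B-\pi h$ satisfies (3) with $\delta=B(m\eta)^2T^{-1/2}+\eta T^{1/2}$.*

For $n=\eta^{-2}$ and bounded $h$, the comparison is as follows.

| Result | Needs $\varphi$ | Range | Berry–Esseen rate |
|---|---|---|---|
| Lu–Tan–Xu [1] | yes | $o(\eta^{-1/6})$ | $\eta^{1/6}$ |
| Fan–Hu–Xu [2] | yes | $o(\eta^{-1/4})$ | $\eta^{1/2}\log^{1/2}(1/\eta)$ |
| Theorem 4(a) | yes | $o(\eta^{-1/2})$ | $\eta^{1/2}$ |
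| Theorem 4(b) | no | $o(\eta^{-1/2}/\log^2(1/\eta))$ | $\eta^{1/2}\log^2(1/\eta)$ |

The third row is sharp under (A). Take $d=1$, $g(y)=-y$, $\Sigma=1$ and $h(y)=y$, so that $\Gamma=1$. In stationarity, $W$ is centered Gaussian with variance
$$1-\frac{2(1-\eta)(1-(1-\eta)^n)}{(2-\eta)T}=1-\frac{1+o(1)}T.$$
At $x=a\sqrt T$ the tail ratio therefore tends to $e^{-a^2/2}\ne1$. If instead $\theta_0=1$, then $W$ is Gaussian with mean asymptotic to $T^{-1/2}$, so the Berry–Esseen rate is also attained.

### Sources of the method

The view of empirical likelihood as a likelihood in $\lambda$ is due to Mykland [17]. The polynomial $Z_n$ is an independence polynomial, and Lemma 7 adapts the classical ratio argument for its zero-free disc; see [18]. Lemma 6 is a direct form of the perturbation method for transfer operators; compare [19]. Section 3 uses Cramér's change of measure, tilting by $Z(\lambda)$ itself.

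## 3. Signed roots have Gaussian tails

The next proposition says that when $\mathbb EZ(\lambda)\approx1$, every term of the Cramér series of the signed root is negligible. All constants in this section are absolute.

**Proposition 5.** *Let $Z$ be a random entire function, real on $\mathbb R$, with $Z(0)=1$ and no zeros in $|\lambda|\le\epsilon$. On that disc write $Z=e^{\ell}$ and $\ell(\lambda)=\lambda H(\lambda)$. Let $v^2=\operatorname{Var}H(0)>0$. Suppose that, for some $M>0$ and $b\ge0$:*

1. *On the complex polydisc $|\lambda|,|z|\le\epsilon$, $|w|\le\epsilon^2$, the variables $e^{zH(\lambda)+wH'(\lambda)}$ have an integrable majorant, and $0<|\mathbb Ee^{zH(\lambda)+wH'(\lambda)}|\le e^M$.*
2. *$|\log\mathbb EZ(\lambda)|\le b|\lambda|$ for $|\lambda|\le\epsilon$, where the logarithm is the branch vanishing at $0$.*
3. *$\mathbb P\big(\sup_{|\lambda|\le\epsilon}|H''(\lambda)|>M/\epsilon^3\big)\le e^{-M}$.*

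*Then $(\epsilon v)^2\le16M$, and the signed root $R$ of $Z$ satisfies (3) with $\delta=M/(\epsilon v)^3+b/v$.*

**Proof.** Replacing $Z(\lambda)$ by $Z(\pm\lambda/v)$, we may assume $v=1$ and treat only the upper tail.

*Step 1: derivative bounds.* Let $\Lambda(t,z,w)=\log\mathbb Ee^{zH(t)+wH'(t)}$, with $\Lambda(0,0,0)=0$. By condition 1, $\Lambda$ is holomorphic and $\operatorname{Re}\Lambda\le M$. Put $r=\epsilon/2$. The Borel–Carathéodory inequality, applied on complex lines through the origin, gives $|\Lambda|\le2M$ for $|t|,|z|\le r$ and $|w|\le r^2$. Cauchy's estimate gives $1=\Lambda_{zz}(0,0,0)\le4M/r^2$, which is the first assertion.

Changing $\delta$ by a bounded factor, take $\delta=4M/r^3+b$. Then $1/r\le\delta$ and $M\ge1/(4\delta^2)$. For derivatives of order at most three with $i+j+2k\ge3$, Cauchy's estimates give
$$|\partial_t^i\partial_z^j\partial_w^k\Lambda|\le C\delta r^{3-i-j-2k}\le C\delta^{\,i+j+2k-2}\qquad\Big(|t|,|z|\le\frac1{2\delta},\ |w|\le\frac1{2\delta^2}\Big).\tag{4}$$

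From now on $(1+x)\delta\le c$, where the small constant $c$ is chosen last. Let $\kappa(t)=\Lambda(t,t,0)=\log\mathbb EZ(t)$. By condition 2 and Cauchy's estimates, $\kappa'(t)=O(\delta)$ for $|t|\le r$, and $\kappa''(0)=O(\delta^2)$. Now $\kappa'(0)=\mathbb EH(0)$ and $\kappa''(0)=1+2\mathbb EH'(0)$. Together with (4), this gives
$$\mathbb EH(0)=O(\delta),\qquad \mathbb EH'(0)=-\tfrac12+O(\delta^2),\qquad\operatorname{Var}H'(0)=O(\delta^2).\tag{5}$$

Let $\Omega_0$ be the event that $|H'(0)+\frac12|\le\frac18$ and $\sup_{|u|\le r}|H''(u)|\le\delta$. Since $\Lambda_{ww}=O(\delta^2)$, we may apply Chernoff's bound with $|w|$ a small multiple of $\delta^{-2}$. With condition 3, this yields
$$\mathbb P(\Omega_0^c)\le Ce^{-c'/\delta^2}.\tag{6}$$

*Step 2: reduction to one value of the parameter.* Work on $\Omega_0$. Since $\ell''(u)=2H'(u)+uH''(u)$, we have $\ell''\le-\frac12$ on $[0,2x]$. We claim that $R\ge x$ if and only if $\max_{[0,2x]}\ell\ge x^2/2$. There are three cases.

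* If $\ell'(0)\le0$, both statements fail.
* If $\ell'(0)>0$ and $\ell'$ vanishes in $(0,2x]$, the maximum equals $R^2/2$.
* Otherwise $\ell'(u)\ge(2x-u)/2$ on $[0,2x]$, so $R^2/2\ge\ell(2x)\ge x^2$ and both statements hold.

Put $F(u)=H(u)-x^2/(2u)$. By the claim, $R\ge x$ if and only if $F(u)\ge0$ for some $u\in(0,2x]$. On that interval $F''\le\delta-1/(8x)\le-1/(10x)$. Hence, on $\Omega_0$ and for any $t\in(0,2x]$,
$$F(t)\ge0\ \Longrightarrow\ R\ge x\ \Longrightarrow\ F(t)\ge-5xF'(t)^2.\tag{7}$$

*Step 3: choice of the tilt.* Let $d\mathbb P_t=e^{\ell(t)-\kappa(t)}d\mathbb P$, and put
$$a_0(t)=\mathbb E_tH(t)=\Lambda_z(t,t,0),\qquad a_1(t)=\mathbb E_tH'(t)=\Lambda_w(t,t,0).$$
We have $a_0'(0)=1+\mathbb EH'(0)$. By (4), $a_0''$ and $a_1'$ are $O(\delta)$. Using (5), for $0\le t\le2x$,
$$a_0(t)=\tfrac t2+O(\delta(1+t^2)),\qquad a_1(t)=-\tfrac12+O(\delta(1+t)).$$
We also have the key identity
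$$a_0(t)+ta_1(t)=\mathbb E_t\ell'(t)=\kappa'(t)=O(\delta).$$

If $x\le1$, take $t=x$. If $x>1$, the intermediate value theorem gives $t\in[x/2,2x]$ with $ta_0(t)=x^2/2$. For this $t$ we have $\mathbb E_tF(t)=0$ and $\mathbb E_tF'(t)=a_1(t)+a_0(t)/t=\kappa'(t)/t$.

Write $F=F(t)$ and $D=F'(t)=H'(t)+x^2/(2t^2)$. In both cases,
$$t=x(1+O(\delta x)),\qquad\mathbb E_tF=O(\delta),\qquad\mathbb E_tD=O(\delta),\tag{8}$$
and $|D|\le1$ on $\Omega_0$.

*Step 4: normal approximation under the tilt.* For real $|w|\le c'/\delta^2$, let $\mathbb P_{t,w}$ be the probability proportional to $e^{wD}\mathbb P_t$. Under it, the cumulant generating function of $F$ is $z\mapsto\Lambda(t,t+z,w)$ plus an affine function. By (4), its third derivative is $O(\delta)$ for $|z|\le1/(4\delta)$, and the variance of $F$ is
$$s_w^2=1+O(\delta t+\delta^2|w|)\in[\tfrac12,2].$$
So, for $|y|\le c'/\delta$, the characteristic function of the centered variable differs from $e^{-s_w^2y^2/2}$ by at most $C\delta|y|^3e^{-y^2/8}$. By Esseen's smoothing inequality, $F$ is within Kolmogorov distance $C\delta$ of the normal law with the same mean and variance. In particular, $\mathbb P_{t,w}(F\in I)\le C(|I|+\delta)$ for every interval $I$.

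By (4) and (8), $\log\mathbb E_te^{wD}\le C(|w|\delta+w^2\delta^2)$. For $0\le j\le1/\delta$, take $w$ to be a small multiple of $\pm j/\delta$. Then
$$\mathbb P_t(\pm D\ge j\delta,\ F\in I)\le e^{-|w|j\delta}\,\mathbb E_t[e^{wD}]\,\mathbb P_{t,w}(F\in I)\le Ce^{-c''j^2}(|I|+\delta).$$
Split according to $j\delta\le|D|<(j+1)\delta$. Since $x\delta$ is small,
$$\begin{aligned}&\mathbb E_t\big[e^{-tF};\,-5xD^2\le F<0,\ |D|\le1\big]\\&\qquad\le C\sum_{j\ge0}e^{10x^2\delta^2(j+1)^2-c''j^2}\big(5x\delta^2(j+1)^2+\delta\big)\le C\delta.\end{aligned}\tag{9}$$

*Step 5: conclusion.* Let $\Psi(y)=e^{y^2/2}\bar\Phi(y)=\int_0^\infty e^{-yu}\,d\Phi(u)$. For $y\ge0$ we have $\Psi(y)\asymp(1+y)^{-1}$ and $|\Psi'(y)|\le C(1+y)^{-2}$. The function $e^{-tu}\mathbf 1_{u\ge0}$ has total variation $2$. So Step 4 with $w=0$, together with (8), gives
$$\mathbb E_t[e^{-tF};F\ge0]=\Psi(ts_0)+O(\delta)=\Psi(x)+O(\delta).$$
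Since $\ell(t)=x^2/2+tF$, we obtain from (6), (7) and (9)
$$\mathbb P(R\ge x)=e^{\kappa(t)-x^2/2}\big(\Psi(x)+O(\delta)\big)+O(e^{-c'/\delta^2}).$$
Divide by $\bar\Phi(x)=e^{-x^2/2}\Psi(x)$, and use $|\kappa(t)|\le2\delta x$ and $x\le c/\delta$. ∎

## 4. A zero-free lemma for Markov chains

Assume (G), and fix an integer $m\ge\tau$. Then $P^kV\le2KV$ and $\mathbb EV(Y_k)\le2K^2$. Let $\mathcal F_k=\sigma(Y_0,\dots,Y_k)$. Let $\mathcal F_{k,j}$ be generated by the $Y_i$ with $i\ge0$ and $k-jm<i\le k$. Fix an integer $J$ with $6K^22^{-J}\le\frac14$, and put $L=2Jm$.

**Lemma 6.** *There is $a_*>0$, depending only on $K$, with the following property. Let $u_k$, $1\le k\le n$, be complex and $\mathcal F_k$-measurable. Suppose one of the following holds.*

*(a) There are $\mathcal F_{k,j}$-measurable $u_k^{(j)}$, with $u_k^{(0)}=0$, such that $|u_k-u_k^{(j)}|\le a_*2^{-j}/m$ for all $j\ge0$.*

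*(b) Each $u_k$ is a function of $Y_{k-1}$, and for $0\le i\le k\le\min(n,i+L)$,*
$$\mathbb E\big[|e^{u_{i+1}+\dots+u_k}-1|\,V(Y_k)\mid\mathcal F_i\big]\le a_*V(Y_i).$$

*Then $U=u_1+\dots+u_n$ satisfies $\mathbb Ee^U\ne0$, and*
$$|\mathbb E[e^U\psi(Y_n)]|\le16K^2|\mathbb Ee^U|\qquad\text{for all }|\psi|\le V.\tag{10}$$

**Proof.** For $\mathcal F_k$-measurable $G$, write $\|G\|_k\le s$ if there are $\mathcal F_{k,j}$-measurable $G^{(j)}$, with $G^{(0)}=0$, such that $|G-G^{(j)}|\le s2^{-j}V(Y_k)$ for all $j\ge0$.

*Contraction.* We claim that if $k\ge L$ and $\|G\|_k\le1$, then
$$\mathbb E[G\mid\mathcal F_{k-L}]=\alpha+G',\qquad\alpha\in\mathbb C,\quad|\alpha|\le4K^2,\quad\|G'\|_{k-L}\le\tfrac14.\tag{11}$$
Indeed, $|G^{(J)}|\le2V(Y_k)$. By the Markov property, $\mathbb E[G^{(J)}\mid\mathcal F_{k-Jm}]=\psi_0(Y_{k-Jm})$ with $|\psi_0|\le4KV$. Put $\alpha=\pi\psi_0$. By (G),
$$|G'|\le(2K2^{-J}+4K^2e^{-J})V(Y_{k-L})\le\tfrac14V(Y_{k-L}).$$
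For $j\ge1$, the variable $\mathbb E[G^{(j+2J)}\mid\mathcal F_{k-L}]-\alpha$ is $\mathcal F_{k-L,j}$-measurable. It differs from $G'$ by at most $2K2^{-j-2J}V(Y_{k-L})$. This proves (11).

*One block.* Let $\gamma=1/(16K^2)$, and let $\Theta=\exp(\sum_{(k-L)^+<i\le k}u_i)-1$. Suppose $\|G\|_k\le\gamma$. In case (b), suppose also that $G$ is a function of $Y_k$. We show that, for small $a_*$:

* If $k\ge L$, then $\mathbb E[(1+\Theta)(1+G)\mid\mathcal F_{k-L}]=1+\alpha+G'$, with $|\alpha|\le\frac12$ and $\|G'\|_{k-L}\le\gamma/2$. In case (b), $G'$ is a function of $Y_{k-L}$.
* If $k<L$, then $|\mathbb E[(1+\Theta)(1+G)]-1|<1$.

In case (a), define $\Theta^{(j)}$ by replacing each $u_i$ by $u_i^{(j-2J)}$ when $j\ge2J$, and set $\Theta^{(j)}=0$ otherwise. This variable is $\mathcal F_{k,j}$-measurable. Also $|\Theta^{(j)}|\le Ca_*$ and $|\Theta-\Theta^{(j)}|\le Ca_*2^{-j}$, where $C$ depends only on $J$. Approximating $\Theta G$ by $\Theta^{(j)}G^{(j)}$, we get
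$$\|G+\Theta+\Theta G\|_k\le\gamma+Ca_*\le2\gamma.$$
The first statement now follows from (11). The second follows from $2\gamma\,\mathbb EV(Y_k)\le\frac14$.

In case (b), $\mathbb E[\Theta(1+G)\mid\mathcal F_{(k-L)^+}]$ is a function of $Y_{(k-L)^+}$ bounded by $2a_*V$. Both statements follow when $a_*\le\gamma/8$, on applying (11) to $G$ alone.

*Iteration.* We have $1+\alpha+G'=(1+\alpha)(1+G'')$ with $\|G''\|_{k-L}\le\gamma$. So we can iterate backwards from time $n$, starting with $G=s\psi(Y_n)$ for any complex $|s|\le\gamma$. This gives
$$\mathbb Ee^U+s\,\mathbb E[e^U\psi(Y_n)]\ne0\qquad\text{for all }|s|\le\gamma.$$
Both conclusions follow. ∎

## 5. Proof of Theorem 1

Constants in this section depend only on $K$. Put $Q=\sum_{k\le n}|X_k|^2$ and $\lambda_0=1/(8mB)$. The first lemma is deterministic.

**Lemma 7.** *Let $X_k$ be complex numbers with $|X_k|\le B$, and let $|\lambda|\le\lambda_0$. Then no $Z_k(\lambda)$ vanishes. The functions $\ell_k=\log(Z_k/Z_{k-1})$ and $\ell=\sum_{k\le n}\ell_k$ satisfy*
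$$|\ell(\lambda)-\lambda S_n|\le3m|\lambda|^2Q,\qquad|\ell_k-\ell_k^{(j)}|\le4|\lambda|B\,2^{-j}.\tag{12}$$
*Here $\ell_k^{(j)}$ is $\ell_k$ computed after replacing $X_i$ by $0$ for all $i\le k-jm$.*

**Proof.** Set $\ell_i=0$ for $i\le0$. The recursion (2) reads
$$\ell_k=\log(1+\lambda X_ke^{-s_k}),\qquad s_k=\sum_{k-m<i<k}\ell_i .$$
Suppose $|\ell_i|\le2|\lambda X_i|$ for all $i<k$. Then $|s_k|\le\frac14$, so $y=\lambda X_ke^{-s_k}$ satisfies $|y|\le e^{1/4}|\lambda X_k|<\frac16$. Hence $Z_k\neq0$ and $|\ell_k|\le|y|/(1-|y|)\le2|\lambda X_k|$. This closes the induction. Moreover,
$$|\ell_k-\lambda X_k|\le|y|^2+e^{1/4}|\lambda X_k||s_k|\le3|\lambda|^2|X_k|\sum_{k-m<i\le k}|X_i|.$$
Summing over $k$ and applying Cauchy–Schwarz gives the first bound in (12).

On the disc $|s|\le\frac14$, the map $s\mapsto\log(1+\lambda X_ke^{-s})$ has Lipschitz constant at most $2|\lambda|B\le1/(4m)$. So two data sequences with the same $k$-th entry satisfy
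$$|\ell_k-\tilde\ell_k|\le\tfrac14\max_{k-m<i<k}|\ell_i-\tilde\ell_i|.$$
By induction on $j$, sequences that agree on $(k-jm,k]$ satisfy $|\ell_k-\tilde\ell_k|\le4|\lambda|B4^{-j}$. ∎

Write $H=\ell/\lambda$. By (12) and Cauchy's estimates, for $|\lambda|\le\lambda_0/2$,
$$|H-S_n|\le3m|\lambda|Q,\qquad|H'|\le6mQ,\qquad|H''|\le192\,m^2BQ.\tag{13}$$

**Lemma 8.** *Let the chain, $f$ and $m$ be as in Theorem 1, with no condition on $v$. There are $c_1,c_2>0$ such that, for complex $|\lambda|\le c_1/(mB)$,*
$$|\log\mathbb EZ_n(\lambda)|\le C|\lambda|\,(n|\pi f|+mB),\tag{14}$$
*and*
$$\log\mathbb E\exp\Big(\frac{c_2Q}{mB^2}\Big)\le C\Big(1+\frac{n\,\pi(f^2)}{mB^2}\Big).\tag{15}$$

**Proof.** For small $c_1$, (12) shows that Lemma 6(a) applies to $u_k=\ell_k$, with any time horizon up to $n$. Thus $A_k=\mathbb EZ_k(\lambda)\ne0$. With $k'=(k-m)^+$, the recursion gives
$$A_k-A_{k-1}=\lambda\,\mathbb E\big[Z_{k'}\,(P^{k-k'}f)(Y_{k'})\big].$$
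By (G) and (10), $|A_k-A_{k-1}|\le e_k|A_{k'}|$, where
$$e_k=16K^2|\lambda|\big(|\pi f|+KBe^{-\min(k,m)/\tau}\big).$$
For small $c_1$ we have $e_k\le1/(4m)$.

It follows by induction that $|A_k/A_{k-1}-1|\le2e_k$. Indeed, the bounds for earlier indices give $|A_{k-1}/A_{k'}|\ge(1-\frac1{2m})^m\ge\frac12$. Hence $|\log A_n|\le4\sum_k e_k$. This proves (14), because
$$\sum_{k=1}^ne^{-\min(k,m)/\tau}\le\tau+ne^{-m/\tau}\le2m.$$

For (15), apply (14) to $f^2$, with bound $B^2$ and with $\lambda=2c_2/(mB^2)$. By (12), for small $c_2$ the logarithm of the corresponding polynomial is at least $\lambda Q-3m\lambda^2B^2Q\ge\lambda Q/2$. ∎

**Proof of Theorem 1.** We may assume $\delta\le1$. We check the conditions of Proposition 5 with
$$\epsilon=\frac{c_3}{mB},\qquad M=C_1\Big(1+\frac{n\,\pi(f^2)}{mB^2}+\frac{n|\pi f|}{mB}\Big),\qquad b=C_1(n|\pi f|+mB),$$
where $c_3$ is small and $C_1$ is large.

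*Condition 1.* All the variables involved are bounded. We have $zH+wH'=\sum_k u_k$, where $u_k=z\ell_k/\lambda+w(\ell_k/\lambda)'$. Define $u_k^{(j)}$ in the same way from $\ell_k^{(j)}$. By (12) and Cauchy's estimate, $|u_k-u_k^{(j)}|\le8B\epsilon2^{-j}$. So Lemma 6(a) shows that the expectation is nonzero.

For the upper bound, (13) and (12) give
$$\operatorname{Re}(zH+wH')\le(\operatorname{Re}z)S_n+9m\epsilon^2Q\le\tfrac12\ell(2\operatorname{Re}z)+15m\epsilon^2Q .$$
By Cauchy–Schwarz, (14) and (15), the expectation has modulus at most $e^M$.

*Condition 2* is (14).

*Condition 3.* By (15) and Markov's inequality, $c_2Q/(mB^2)\le2M$ outside an event of probability at most $e^{-M}$. When this inequality holds, (13) gives $\epsilon^3|H''|\le384c_3^3M/c_2\le M$.

It remains to compare the error parameters. Since $(mB/v)^3\le\delta\le1$, we have $M/(\epsilon v)^3\le C\delta$. The first assertion of Proposition 5 then gives
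$$\frac{mB}v=\frac{c_3}{\epsilon v}\le\frac{16c_3M}{(\epsilon v)^3}\le C\delta.$$
Hence $b/v\le C\delta$, and (3) follows. ∎

## 6. Proofs of Corollary 2 and Proposition 3

**Proof of Corollary 2(a).** Take $f=[h]_B-\pi h$. Then $|f|\le CB$, $\pi(f^2)\le C$ and $|\pi f|\le Cn^{1/p-1}$. By Theorem 1, it suffices to show that $v^2\sim n\sigma^2$.

By (G), the stationary chain is geometrically mixing. Davydov's covariance inequality therefore gives $\operatorname{Var}_\pi(\sum_{k\le n}\psi(Y_k))\le Cn\|\psi\|_{L^p(\pi)}^2$. Taking $\psi=h-[h]_B$, whose norm tends to zero, proves the claim in stationarity.

For a general initial law, discard the first $\lceil4\tau\log n\rceil$ terms. This changes $S_n$ by $O(B\log n)=o(\sqrt n)$. The law of the remaining path is within $O(n^{-4})$ of the stationary law in total variation. Since $|S_n|\le Cn^{3/2}$, the two variances differ by $o(1)$. ∎

**Proof of Corollary 2(b).** At $\mu=\pi h$, (G) gives $\mathbb EQ=O(n)$ and $\mathbb ES_n=o(\sqrt n)$. Thus $Q=O_P(n)$ and $\hat\mu-\pi h=O_P(n^{-1/2})$. By (5), $\hat v^2/n\to\sigma^2$ in probability.

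For general $\mu$, put $s=\hat\mu-\mu$. By symmetry we may assume $s\ge0$. Then $\ell'(0)=ns$, the data are bounded by $2B+s$, and $Q=O_P(n)(1+s^2)$ uniformly in $\mu$. Choose $\omega\to\infty$ with $\omega x\delta_n\to0$.

*Case $s\le\omega mx/\sqrt n$.* The matrix $(\mathbf 1_{|i-j|<m})$ has norm at most $2m$. So $\hat v^2$ differs from its value at $\mu=\pi h$ by $O_P(\omega m^2x\sqrt n)=o_P(n)$. By (13), uniformly in $\mu$,
$$\ell''=-n\sigma^2(1+o_P(1))\qquad\text{on }[0,x/(\sigma\sqrt n)].$$
If $s\le(1-\beta)x\sigma/\sqrt n$, then $\ell'$ vanishes in this interval and $R_n<x$. If $s\ge(1+\beta)x\sigma/\sqrt n$, then $\ell$ increases throughout the interval and exceeds $x^2/2$ at its right end. So $R_n\ge x$.

*Case $s>\omega mx/\sqrt n$.* Put $\lambda_*=x^2/(ns)$. Then $\lambda_*m(B+s)\to0$ uniformly, so (13) gives $|\ell''|\le CmQ$ on $[0,\lambda_*]$. Also
$$\frac{\lambda_*mQ}{ns}=O_P\Big(\frac1{\omega^2}+\frac{mx^2}n\Big)=o_P(1).$$
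Hence $\ell'\ge ns/2$ on $[0,\lambda_*]$. So $\ell(\lambda_*)\ge x^2/2$ and $R_n\ge x$. ∎

**Proof of Proposition 3.** Suppose the convergence is uniform. Fix $s\in(0,1)$, and put
$$q=s/n,\qquad a=q^{1-1/p},\qquad x=\alpha n^{1/2-1/p}.$$
Let $X$ equal a fair sign plus $a$ with probability $1-q$, and $-a(1-q)/q$ with probability $q$. For large $n$, its law belongs to $\mathcal P_p$, as does the law of a fair sign. For data distributed as $X$, shift-sensitivity gives
$$\mathbb P(T_n\ge x)\ge(1-q)^n\Big(\mathbb P\big(T_n(\zeta)\ge x-c\sqrt n\,a\big)-e^{-n^{1-1/p}}\Big).$$
Divide by $\bar\Phi(x)$ and let $n\to\infty$. Since $x\sqrt n\,a=\alpha s^{1-1/p}$, we obtain $1\ge\exp(c\alpha s^{1-1/p}-s)$. This is false for small $s$. ∎

**Shift-sensitivity of $R_n$.** Let $m$ be at most a power of $\log n$. By Hoeffding's inequality and (6), the data $\zeta$ satisfy $|S_n|\le n^{1-1/(4p)}$ and $|\hat v^2/n-1|\le\frac14$ with the required probability.

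On this event, (13) shows that for the data $\zeta+a\mathbf 1$ we have $-2n\le\ell''\le-n/2$ on $|\lambda|\le c/m^2$. So the critical point $\hat\lambda$ is $O(n^{-1/(4p)})$, and $|R_n|\le\sqrt{2n}|\hat\lambda|$. Cauchy's estimate in the variable $a$, applied to (12), gives
$$R_n\,\partial_aR_n=(\partial_a\ell)(\hat\lambda)=n\hat\lambda+O(mn\hat\lambda^2).$$
Hence $\partial_aR_n\ge\sqrt n/2$, except at the one value of $a$ where $R_n$ may vanish.

## 7. Proof of Theorem 4

Put $\rho(y)=\sqrt{1+|y|^2}$ and $V=e^\rho$, and let $P_\eta$ be the kernel of the scheme. In both parts of the theorem, smallness of $\delta$ forces $T$ to be large and $\eta$ to be small. We assume this throughout.

### Uniform ergodicity

By (A), $P_\eta(\rho^2)\le(1-2c\eta)\rho^2+C\eta$. Hence $P_\eta\rho\le(1-c\eta)\rho+C\eta$. Since $\rho$ is 1-Lipschitz, Gaussian concentration gives $P_\eta V\le Ve^{\eta(C-c\rho)}$. Iterating this bound,
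$$\mathbb E\Big[\exp\Big(c\eta\sum_{j=i}^{k-1}\rho(\theta_j)\Big)V(\theta_k)\,\Big|\,\mathcal F_i\Big]\le e^{C\eta(k-i)}V(\theta_i).\tag{16}$$
The same bound gives $P_\eta V\le e^{-\eta}V+C\eta$, and so $P_\eta^kV\le e^{-k\eta}V+C$.

Let $k_0=\lceil1/\eta\rceil$, let $|y|,|y'|\le A$, and start the scheme at $y$. The process $\theta_k+(1-k/k_0)(y'-y)$ starts at $y'$ and ends at $\theta_{k_0}$. Its transitions are Gaussian with covariance $\eta\Sigma\Sigma^T$, and their means differ from those of $P_\eta$ by at most $C_A\eta$. So the relative entropy of $P_\eta^{k_0}(y,\cdot)$ with respect to $P_\eta^{k_0}(y',\cdot)$ is at most a constant $C_A'$. By the Bretagnolle–Huber inequality, these two laws have common mass at least $\frac12e^{-C_A'}$.

We now use Harris's theorem in its quantitative form [20]. Suppose a kernel $\mathsf P$ satisfies $\mathsf PV\le\gamma V+C$ with $\gamma<1$. Suppose also that, on each sublevel set of $V$, any two of its transition laws have common mass bounded below. Then $\mathsf P$ has a unique invariant law and converges to it geometrically in the $V$-norm, with constants depending only on these bounds.

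Applied to $P_\eta^{k_0}$, this shows that the scheme satisfies (G), with invariant law $\pi_\eta$, with $\tau=C/\eta$, and with $K$ independent of $\eta$.

### The Poisson equation

Under (A), Eberle's theorem [21] states that the laws of $\vartheta_t$ started from $y$ and $y'$ are at Wasserstein-1 distance at most $Ce^{-ct}|y-y'|$. Hence
$$\varphi(y)=-\int_0^\infty(\mathbb E_yh(\vartheta_t)-\pi h)\,dt$$
is well defined and Lipschitz, though it need not be bounded. Integrating the backward Kolmogorov equation gives, in the sense of distributions,
$$\tfrac12\operatorname{tr}(\Sigma\Sigma^T\nabla^2\varphi)=h-\pi h-g\cdot\nabla\varphi.$$
Interior estimates for this constant-coefficient equation, applied on balls of fixed radius, give in turn $C^{1,1/2}$, $C^{2,1/2}$ and $C^{3,1/2}$ bounds. Each step costs at most a factor $C\rho$.

Thus $\varphi\in C^3$, its gradient is bounded, and its second and third derivatives grow at most polynomially. In particular, $\Gamma$ is bounded and continuous. Also $\pi\Gamma>0$, because $\pi$ has full support and $h$ is not constant.

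### One step of the scheme

Suppose the first and second derivatives of a $C^2$ function $\chi$, and those of $\mathcal A\chi$, are bounded by $V^{1/4}$. We claim that
$$|P_\eta\chi-\chi-\eta\mathcal A\chi|\le C\eta^2V^{1/2}.\tag{17}$$
Put $\Delta_s=sg(y)+\Sigma\mathcal B_s$. By Itô's formula,
$$P_\eta\chi(y)-\chi(y)=\int_0^\eta\mathbb E\big[\mathcal A\chi(y+\Delta_s)+(g(y)-g(y+\Delta_s))\cdot\nabla\chi(y+\Delta_s)\big]\,ds.$$
By Taylor's formula, the bracket equals $\mathcal A\chi(y)$, plus a term linear in $\Delta_s$ with coefficient $O(V(y)^{1/4})$, plus a remainder $O(V(y)^{1/4}|\Delta_s|^2e^{|\Delta_s|})$. For small $\eta$,
$$|\mathbb E\Delta_s|+\mathbb E\big[|\Delta_s|^2e^{|\Delta_s|}\big]\le Cs\,V(y)^{1/4}.$$
This proves (17).

Apply (17) to $\varphi$ and integrate against $\pi_\eta$. This gives
$$|\pi_\eta h-\pi h|\le C\eta.\tag{18}$$
Since (18) holds for every admissible $h$, we have $\pi_\eta\to\pi$ weakly. In particular, $\pi_\eta\Gamma\to\pi\Gamma$.

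For small complex $\lambda$, put $\chi_\lambda=e^{-\lambda\varphi}$ and $q_\lambda=\lambda(h-\pi h)-\lambda^2\Gamma/2$. A direct computation gives $\mathcal A\chi_\lambda=-q_\lambda\chi_\lambda$. Both $|\chi_\lambda|$ and $e^{\eta|q_\lambda|}$ are at most $V^{1/8}$. The first and second derivatives of $\chi_\lambda$ and $q_\lambda\chi_\lambda$ are $O(|\lambda|V^{1/4})$. Hence, using (17),
$$|e^{\eta q_\lambda}P_\eta\chi_\lambda-\chi_\lambda|\le C|\lambda|\eta^2V,\qquad|\chi_\lambda-1|\le C|\lambda|V.\tag{19}$$

### Proof of part (a)

Write (1) as $W=S/\sqrt{\mathcal Y}$. Then $W$ is the signed root of $Z(\lambda)=\exp(\lambda S-\lambda^2\mathcal Y/2)$. We apply Proposition 5, with $\epsilon$ a small constant. Here $H=S-\lambda\mathcal Y/2$, so condition 3 is trivial.

*Condition 1.* We have $zH+wH'=\sum_{k=1}^nu_k$, where $u_k$ is a function of $\theta_{k-1}$ and $|u_k|\le C\epsilon\eta\rho(\theta_{k-1})$. Use (16) together with the inequality $e^{ay}-1\le ae^y$, valid for $0\le a\le1$ and $y\ge0$. For small $\epsilon$, this verifies Lemma 6(b) with $m=\lceil\tau\rceil$. So the expectation is nonzero. The bound (16) also supplies an integrable majorant and allows $M=CT$.

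*Condition 2.* Let $U_k=\eta\sum_{i<k}q_\lambda(\theta_i)$, and put
$$A_k=\mathbb Ee^{U_k},\qquad \tilde A_k=\mathbb E[e^{U_k}\chi_\lambda(\theta_k)].$$
By the Markov property,
$$\tilde A_{k+1}-\tilde A_k=\mathbb E\big[e^{U_k}(e^{\eta q_\lambda}P_\eta\chi_\lambda-\chi_\lambda)(\theta_k)\big].$$
So (10) and (19) give
$$\tilde A_k/A_k=1+O(|\lambda|),\qquad \tilde A_{k+1}/\tilde A_k=1+O(|\lambda|\eta^2).$$
Since $A_0=1$ and $A_n=\mathbb EZ(\lambda)$, taking logarithms and telescoping gives condition 2 with $b=C(1+\eta T)$.

*The variance.* The second derivative of $\log\mathbb EZ(\lambda)$ at $0$ equals $\operatorname{Var}S-\mathbb E\mathcal Y$. By condition 2 and Cauchy's estimate, it is $O(1+\eta T)$. By (G), $\mathbb E\mathcal Y=T\pi_\eta\Gamma+O(1)$. Therefore
$$T^{-1}\operatorname{Var}S\to\pi\Gamma>0\qquad\text{as }T\to\infty\text{ and }\eta\to0.\tag{20}$$
The error parameter in Proposition 5 is thus at most $C(T^{-1/2}+\eta T^{1/2})$. This proves (a).

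### Proof of part (b)

Apply Theorem 1 to the scheme, with invariant law $\pi_\eta$ and with $f=[h]_B-\pi h$. The condition on $m$ holds if $C_0$ is large. Since $|h|\le C\rho$, a large $C_0$ also gives $|h-[h]_B|^2\le CT^{-2}V$.

Hence $\eta S_n-S$ is bounded in $L^2$, and (20) gives $v\asymp\sqrt T/\eta$. Also $\pi_\eta(f^2)\le C$. By (18), $|\pi_\eta f|\le C(\eta+1/T)$. The error parameter in Theorem 1 is therefore at most
$$C\bigg(\frac{B(m\eta)^2}{\sqrt T}+\Big(\frac{Bm\eta}{\sqrt T}\Big)^3+\eta\sqrt T+\frac1{\sqrt T}\bigg).$$
When the first term is at most $1$, it dominates the second and the fourth up to a constant. This proves (b). ∎

**Scope.** The exponent $1/2-1/p$ is optimal in the sense of Proposition 3. I do not claim that the logarithmic factors in the dependent case are optimal. The proof uses the Markov property, and it does not cover general mixing sequences.

## References

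1. J. Lu, Y. Tan, L. Xu, Central limit theorem and self-normalized Cramér-type moderate deviation for Euler–Maruyama scheme, *Bernoulli* 28 (2022).
2. X. Fan, H. Hu, L. Xu, Normalized and self-normalized Cramér-type moderate deviations for the Euler–Maruyama scheme for the SDE, *Sci. China Math.* (2024). Results are quoted from arXiv:2209.06475.
3. H. Dai, X. Fan, J. Lu, Self-normalized Cramér-type moderate deviation of stochastic gradient Langevin dynamics, *J. Appl. Probab.* See also arXiv:2510.03053 (Milstein scheme) and arXiv:2612.07081 (stochastic gradient descent).
4. B.-Y. Jing, Q.-M. Shao, Q. Wang, Self-normalized Cramér-type large deviations for independent random variables, *Ann. Probab.* 31 (2003).
5. Q. Wang, Refined self-normalized large deviations for independent random variables, *J. Theoret. Probab.* 24 (2011).
6. X. Chen, Q.-M. Shao, W. B. Wu, L. Xu, Self-normalized Cramér-type moderate deviations under dependence, *Ann. Statist.* 44 (2016).
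7. X. Fan, I. Grama, Q. Liu, Q.-M. Shao, Self-normalized Cramér type moderate deviations for stationary sequences and applications, *Stochastic Process. Appl.* 130 (2020).
8. L. Gao, Q.-M. Shao, J. Shi, Refined Cramér-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean, *Ann. Statist.* 50 (2022).
9. Optimal self-normalized Cramér-type moderate deviation principles, improved optimal transport and weak dependence, arXiv:2612.11846 (2026).
10. M. Jirak, Weak dependence and optimal quantitative self-normalized central limit theorems, arXiv:2504.14403.
11. X. Fang, L. Luo, Q.-M. Shao, A refined Cramér-type moderate deviation for sums of local statistics, *Bernoulli* 26 (2020).
12. P. Hall, On the relative performance of bootstrap and Edgeworth approximations of a distribution function, *J. Multivariate Anal.* 35 (1990).
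13. J. L. Jensen, The modified signed likelihood statistic and saddlepoint approximations, *Biometrika* 79 (1992).
14. Y. Kitamura, Asymptotic optimality of empirical likelihood for testing moment restrictions, *Econometrica* 69 (2001).
15. A. B. Owen, Empirical likelihood ratio confidence intervals for a single functional, *Biometrika* 75 (1988).
16. Y. Kitamura, Empirical likelihood methods with weakly dependent processes, *Ann. Statist.* 25 (1997).
17. P. A. Mykland, Dual likelihood, *Ann. Statist.* 23 (1995).
18. A. D. Scott, A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
19. I. Kontoyiannis, S. P. Meyn, Spectral theory and limit theorems for geometrically ergodic Markov processes, *Ann. Appl. Probab.* 13 (2003).
20. M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011). For the pairwise form used here, see M. Hairer, *Convergence of Markov processes*, lecture notes, Section 3.
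21. A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016).
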